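# Assortment Optimization Is Optimal Beyond History-Monotone Futures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller of fixed-price substitute items can post an assortment, or can run a lottery based on the buyer's reported ranking. Ma (2023) proved that assortments are optimal among incentive-compatible mechanisms when the ranking distribution has *history-monotone futures*. That theorem is non-constructive, and its hypothesis was verified for Nested Logit only with a single nest of at most four items.

We weaken the hypothesis and strengthen the conclusion. Our condition, *monotone drift*, depends only on choice probabilities, and it holds exactly when Ma's set-function relaxation is tight at all prices. Under it, the sales of every mechanism can be reproduced by randomizing over nested assortments, and an optimal assortment can be computed in polynomial time from a choice-probability oracle. Monotone drift is implied by history-monotone futures and is preserved by two operations that build larger choice models from smaller ones. It follows that assortments are optimal for Nested Logit with any number of items, nests and levels, although a four-item instance already has no representation with history-monotone futures. We also solve the assortment problem for a Markov Chain mixed with singleton lists, which Ma recorded as open.

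## 1. Introduction

A retailer who cannot change prices can still decide how its products are made available. The usual method is to display a subset and let the buyer take their favorite. Ma (2023) showed that this can be suboptimal: a lottery over the buyer's top choices may earn more than any subset. Ma also proved that lotteries do not help when the buyer's random ranking has *history-monotone futures*. Roughly, among buyers who have just reached the same item in their ranking, those who passed over a larger set must be at least as likely to choose each remaining item.

That theorem leaves two questions. The first is whether it extends to Nested Logit, which it was shown to cover only for a single nest with three items, or with four items of equal weight. The second is whether the optimal assortment it promises can be found efficiently. For the first question, a different condition is needed.

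**Example 1 (Nested Logit without History-monotone Futures).** Items $A,B,C$ have weights $1,24,24$ and share a nest with dissimilarity parameter $1/2$. Item $D$ has weight 1 and its own nest, and the outside option has weight 1. Offer $\{A,D\}$. A buyer whose favorite item is $B$ or $C$ purchases $D$ with probability **28/96**. A buyer whose two favorite items are $B$ and $C$ purchases $D$ with probability only **25/96**.

The longer history signals attachment to the first nest, which shifts demand from $D$ to $A$. These numbers are the same for every ranking distribution consistent with the model, so none of them has history-monotone futures (Proposition 3). ∎

We show that lotteries nevertheless do not help in this example. It is unnecessary to compare futures item by item. It suffices to compare them in revenue, at prices that make a chain of assortments equally profitable.

### 1.1 Description of Results

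In **Section 3** we turn this idea into a condition called *monotone drift*. Our main result, Theorem 1, shows that the condition holds if and only if Ma's set-function upper bound equals the optimal assortment revenue at all prices. Under the condition:

- assortments are optimal among incentive-compatible mechanisms;
- the item-by-item sales of any such mechanism are matched by a random assortment drawn from a chain;
- an optimal assortment can be found in polynomial time, given only an oracle for rational choice probabilities.

In **Section 4** we identify distributions with monotone drift. They include all distributions with history-monotone futures, so Theorem 1 contains Ma's main theorem and makes it constructive. We then prove that monotone drift is preserved when a Markov Chain moves between disjoint choice models, and when a model is sampled repeatedly by a buyer whose chance of continuing rises with each draw (Theorem 2). These operations generate Nested Logit of any depth with dissimilarity parameters in $(0,1]$ (Theorem 3). They also generate hybrids, such as a Markov Chain over nests.

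Our characterization concerns the relaxation. Assortments can be optimal among mechanisms even when the relaxation is loose (Example 3).

### 1.2 Relation to Existing Areas of Literature

**Mechanism design with fixed prices.** The model and the relaxation are from Ma (2023), the closest earlier work. Our proof that history-monotone futures imply monotone drift is a shortened form of Ma's extremal argument, which builds on the adjusted prices of Désir et al. (2020). To our knowledge the characterization, the oracle algorithm, the closure theorem and the optimality of assortments for general Nested Logit are new.

**Assortment optimization.** Efficient algorithms are known for Markov Chain models (Blanchet et al. 2016, Feldman and Topaloglu 2017), for Nested Logit (Davis et al. 2014, Li et al. 2015), and for Multi-Nomial Logit (MNL) mixed with singletons (Cao et al. 2023). Our results show that the Nested Logit algorithms also solve the mechanism design problem. They also extend the tractability result of Cao et al. from MNL to all Markov Chains.

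Decomposing a sales vector into nested assortments is an existing technique. See Topaloglu (2013), Feldman and Topaloglu (2017), and the probability-matching procedure of Goyal et al. (2020). We show that under monotone drift it is an exact separation oracle. This parallels the role of Edmonds' greedy algorithm in submodular optimization (see Grötschel et al. 1988).

**Random rankings and renewal theory.** We use the quantities of Block and Marschak (1960), viewed as a flow on the subset lattice as in Fiorini (2004). Our analysis of repeated sampling uses a lemma of Kaluza (1928). Our construction of Nested Logit uses the distribution of Sibuya (1979), and is a discrete counterpart of the variance-components representation of Cardell (1997).

## 2. Problem Definition and Relaxation

The items $N=\{1,\dots,n\}$ have prices $r_j\ge0$. The buyer's type is a *list* $\ell$, which orders the items they prefer to the outside option from best to worst. It is drawn from a known distribution $p$. We write $\ell_{1:k}$ for its first $k$ items and $H+j$ for $H\cup\{j\}$. Items that appear with probability zero are discarded throughout.

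**Definition 1 (Assortments).** Let $\pi_j(S)$ be the probability that $j$ is the first item of $S$ on the list, with $\pi_j(S)=0$ for $j\notin S$. Let $\pi(S)=(\pi_j(S))_{j\in N}$, $\mathsf{REV}[S]=r\cdot\pi(S)$, and $\mathsf{OPT}^S=\max_S\mathsf{REV}[S]$.

Choice probabilities are *regular*: $\pi_j(S)\ge\pi_j(S')$ whenever $j\in S\subseteq S'$. For $j\notin H$, let $b(j,H)$ be the probability that $j$ is on the list and the set of items before it is exactly $H$. Then

$$\pi_j(S)=\sum_{H\subseteq N\setminus S}b(j,H)\qquad\forall j\in S.\tag{1}$$

By Möbius inversion, the choice probabilities determine $b$.

**Definition 2 (Mechanisms).** A mechanism assigns item $j\in\ell$ to report $\ell$ with probability $x_j(\ell)\ge0$, where $\sum_{j\in\ell}x_j(\ell)\le1$. It is *incentive-compatible* (IC) if, for all $\ell,\ell'$ in the support and all $k\le|\ell|$,

$$\sum_{j\in\ell_{1:k}}x_j(\ell)\ \ge\sum_{j\in\ell_{1:k}\cap\ell'}x_j(\ell').$$

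Its *sales vector* $y$ has entries $y_j=\sum_{\ell\ni j}p(\ell)x_j(\ell)$. Let $\mathsf{OPT}^x$ be the maximum of $r\cdot y$ over IC mechanisms.

**Definition 3 (Rules).** A *rule* is an increasing function $f:2^N\to[0,1]$ with $f(\emptyset)=0$. Its sales vector is given by

$$y_j[f]=\sum_{H\not\ni j}b(j,H)\big(f(H+j)-f(H)\big).$$

Let $\mathsf{REV}[f]=r\cdot y[f]$, and let $\mathsf{OPT}^f$ be its maximum over rules.

Ma (2023, Proposition 2) shows that for every IC mechanism, the rule $f(S)=\max_\ell\sum_{j\in S\cap\ell}x_j(\ell)$ satisfies $x_{\ell_k}(\ell)=f(\ell_{1:k})-f(\ell_{1:k-1})$. Hence every IC mechanism has the sales vector of a rule. Since assortments are IC,

$$\mathsf{OPT}^S\le\mathsf{OPT}^x\le\mathsf{OPT}^f.\tag{2}$$

A *boolean* rule takes values in $\{0,1\}$. It can be viewed as reading the list and *stopping* on the item that first makes $f$ equal to 1, which is then sold. Assortment $S$ is the boolean rule $f_S(H)=\mathbf 1[H\cap S\ne\emptyset]$. Every rule is a convex combination of its boolean level functions $\mathbf 1[f\ge\theta]$, $\theta\in(0,1]$. So $\mathsf{OPT}^f$ is attained by a boolean rule.

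## 3. Assortments are Optimal and Computable under Monotone Drift

### 3.1 The Condition

We first single out finitely many price vectors, determined by the choice model.

**Definition 4 (Equal-revenue Prices).** For an ordering $\sigma=(j_1,\dots,j_n)$ of $N$, let $S_k=\{j_1,\dots,j_k\}$. Call $\sigma$ *admissible* if $\pi_{j_k}(S_k)>0$ for all $k$. Its *equal-revenue prices* $r^\sigma$ are the solution of

$$r^\sigma\cdot\pi(S_k)=1\qquad\forall k=1,\dots,n.$$

The system is triangular with positive diagonal, so the solution exists and is unique.

**Definition 5 (Drift and Layers).** For an admissible $\sigma$, the *drift* at a nonempty set $X\subseteq N$ is

$$d^\sigma(X)=\sum_{j\notin X}r^\sigma_j\,b(j,X)-\sum_{j\in X}r^\sigma_j\,b(j,X\setminus\{j\}).$$

For a family $U$ of sets, let $d^\sigma(U)=\sum_{X\in U}d^\sigma(X)$. The $k$th *layer* is $\Lambda_k=\{X:X\cap S_k=\{j_k\}\}$. A family $U\subseteq\Lambda_k$ is an *upper family* if $X\in U$ and $X\subseteq X'\in\Lambda_k$ imply $X'\in U$.

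The drift is the expected price of the next item minus that of the current item, on the event that the list begins with the set $X$. The outside option has price 0. The layers partition the nonempty sets.

**Definition 6 (Monotone Drift).** A list distribution has *monotone drift* if $d^\sigma(U)\ge0$ for every admissible $\sigma$, every $k\ge2$, and every upper family $U\subseteq\Lambda_k$.

The definition does not involve the seller's prices. By (1), it takes the same truth value on all list distributions with the same choice probabilities.

### 3.2 Statement and Proof of Main Result

**Theorem 1.** *For any list distribution, the following are equivalent.*

*(a) The distribution has monotone drift.*

*(b) For every rule $f$, there are assortments $S_1\subset\dots\subset S_n$ and weights $t_k\ge0$ with $\sum_kt_k\le1$ such that $y[f]=\sum_kt_k\pi(S_k)$.*

*(c) $\mathsf{OPT}^f=\mathsf{OPT}^S$ for all prices $r\ge0$.*

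*When they hold, assortments are optimal among IC mechanisms at all prices, and the sales vector of every IC mechanism has the form in (b). Moreover, given rational prices and an oracle that returns each $\pi(S)$ as a rational vector of encoding length at most $L$, an optimal assortment can be computed in time polynomial in $n$, $L$ and the encoding length of $r$.*

**Intuition behind monotone drift.** Collecting the coefficient of each $f(X)$ in Definition 3 gives

$$r^\sigma\cdot y[f]=-\sum_{X\neq\emptyset}d^\sigma(X)f(X).\tag{3}$$

For $k\ge2$, the indicator of $\Lambda_k$ is $f_{S_k}-f_{S_{k-1}}$, so $d^\sigma(\Lambda_k)=0$. The seller is thus indifferent between stopping on all of a layer and stopping on none of it. It would like to stop only where the drift is negative, but an increasing rule can select only an upper family. Monotone drift says that no such selection is profitable.

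**Intermediate results needed.** The first lemma reduces all prices to the equal-revenue ones. It treats a sales vector as inventory and offers the remaining items until one sells out.

**Lemma 1 (Sell-out Decomposition).** *For any list distribution and any $y\in\mathbb R^N_{\ge0}$, there are an admissible $\sigma$ and weights $t_k\ge0$ with*

$$y=\sum_kt_k\pi(S_k),\qquad\sum_kt_k=r^\sigma\cdot y.$$

*They can be found with $n$ evaluations of $\pi$.*

**Lemma 2 (Price Bounds).** *For every admissible $\sigma$ and every item $j$, we have $0\le r^\sigma_j\le r^\sigma_{j_1}=1/\pi_{j_1}(\{j_1\})$.*

**Lemma 3 (Optimality of Chains).** *Suppose that, at all prices $r\ge0$, the union of two optimal assortments is optimal. Then $r^\sigma\cdot\pi(S)\le1$ for every admissible $\sigma$ and every $S\subseteq N$.*

These lemmas are proved in Appendix A.

**Proof of Theorem 1.**

*(a) implies (b).* Fix an admissible $\sigma$ and a boolean rule $f$. Each $U_k=\{X\in\Lambda_k:f(X)=1\}$ is an upper family. By (3) and monotone drift,

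$$r^\sigma\cdot y[f]=-\sum_{k=1}^nd^\sigma(U_k)\le-d^\sigma(U_1).$$

By (3) again, the right side is the revenue at prices $r^\sigma$ of the rule $f\cdot f_{S_1}$. That rule makes a sale only if $j_1$ is on the list, which has probability $\pi_{j_1}(\{j_1\})$. By Lemma 2 its revenue is at most 1.

Taking convex combinations, $r^\sigma\cdot y[f]\le1$ for every rule $f$ and every admissible $\sigma$. Lemma 1 applied to $y[f]$ now gives (b).

*(b) implies (c).* We have $\mathsf{REV}[f]=\sum_kt_k\mathsf{REV}[S_k]\le\mathsf{OPT}^S$.

*(c) implies (a).* For assortments $S$ and $T$, the product $f_Sf_T$ is a rule, and $f_S+f_T=f_{S\cup T}+f_Sf_T$. By (c),

$$\mathsf{REV}[S]+\mathsf{REV}[T]=\mathsf{REV}[S\cup T]+\mathsf{REV}[f_Sf_T]\le\mathsf{REV}[S\cup T]+\mathsf{OPT}^S.\tag{4}$$

So optimal assortments are closed under union. Lemmas 2 and 3 and statement (c) then give $\mathsf{OPT}^f=1$ at prices $r^\sigma$. If $k\ge2$ and $U\subseteq\Lambda_k$ is an upper family, then $f_{S_{k-1}}+\mathbf 1_U$ is a rule. By (3) its revenue is $1-d^\sigma(U)$, so $d^\sigma(U)\ge0$.

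*Mechanisms.* The two claims about mechanisms follow from (2) and the fact that every IC mechanism has the sales vector of a rule.

*Computation.* Let $P$ be the convex hull of the vectors $\pi(S)$, including $\pi(\emptyset)=0$. Then

$$P=\{y\ge0:\ r^\sigma\cdot y\le1\text{ for all admissible }\sigma\}.$$

The inclusion from left to right was shown in the first step, and the reverse inclusion is Lemma 1.

Given a rational $y$, first check that $y\ge0$, and then apply Lemma 1. If $\sum_kt_k\le1$, then $y\in P$. Otherwise $y$ violates the valid inequality $r^\sigma\cdot y\le1$. The weights $t_k$ and the prices $r^\sigma$ solve triangular systems whose data come from $y$ and the oracle. So all numbers computed have polynomial encoding length, and this is a polynomial-time separation oracle for $P$.

A linear function can be maximized exactly in oracle-polynomial time over a rational polytope, given a separation oracle and a bound on the encoding length of its vertices (Grötschel et al. 1988, Lemma 6.2.4 and Theorem 6.4.9). Here $L$ is such a bound. Compute a maximizer $y^*$ of $r\cdot y$ over $P$ and decompose it by Lemma 1. Then $\mathsf{OPT}^S=\sum_kt_k\mathsf{REV}[S_k]$ with $\sum_kt_k\le1$, so the best of $S_1,\dots,S_n$ is optimal. ∎

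The first step also gives a bound when the condition fails. Let

$$\Delta=\max_\sigma\sum_{k\ge2}\ \max_{\text{upper }U\subseteq\Lambda_k}\big(-d^\sigma(U)\big),$$

where $\sigma$ ranges over admissible orderings. Then $r^\sigma\cdot y[f]\le1+\Delta$ for all rules. By Lemma 1, every list distribution satisfies $\mathsf{OPT}^x\le(1+\Delta)\,\mathsf{OPT}^S$ at all prices.

## 4. Choice Models Satisfying the Condition

We verify monotone drift through statement (c) of Theorem 1. Omitted proofs are in Appendix B.

### 4.1 History-monotone Futures

A *prefix* is an ordered beginning of a list. It is *realizable* if it has positive probability.

**Definition 7 (Ma 2023).** A list distribution has *history-monotone futures* if the following holds for all realizable prefixes $\rho,\rho'$ that end in the same item and satisfy $\rho\not\subseteq\rho'$ as sets. For every $S$ disjoint from $\rho\cup\rho'$ and every $i\in S$,

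$$\Pr[i\text{ is chosen from }S\mid\rho]\ge\Pr[i\text{ is chosen from }S\mid\rho'].$$

**Proposition 1.** *History-monotone futures imply monotone drift.*

The algorithm of Theorem 1 therefore applies to the whole class covered by Ma's theorem. One member of this class is a Markov Chain mixed with singletons (Ma 2023, Propositions 4 and 6). Here the list is $(j)$ with probability $\alpha_j$. Otherwise it records the first visits of an absorbing Markov Chain on the items. Each $\pi(S)$ is obtained from a linear system, so Theorem 1 gives a polynomial-time algorithm. For this model, the equality in (4) also yields a more direct method.

**Proposition 2.** *For a Markov Chain mixed with singletons, an optimal assortment can be computed in strongly polynomial time by one submodular function minimization.*

### 4.2 Operations Preserving Monotone Drift

Both operations below concatenate independently drawn lists and keep only the first occurrence of each item.

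**Definition 8 (Markov Composition).** Let $p_1,\dots,p_m$ be list distributions on disjoint item sets $N_1,\dots,N_m$. Take a Markov Chain on $\{0,1,\dots,m\}$ with initial probabilities $\lambda_i$ and transition probabilities $\tau_{ii'}$, which from every state is absorbed at 0 with probability 1. Each visit to a state $i\ge1$ appends a fresh list drawn from $p_i$.

**Definition 9 (Persistent Repetition).** Let $0\le a_1\le a_2\le\dots\le1$. Set $u_0=1$ and $u_k=a_1\cdots a_k$, and assume $u_k\to0$. Draw a list from $p$. After the $k$th draw, independently make another with probability $a_k$, and otherwise finish.

**Theorem 2.** *(i) A Markov composition of distributions with monotone drift has monotone drift. (ii) A persistent repetition of a distribution with monotone drift has monotone drift.*

**Proof sketch.** By Theorem 1(b), a rule's revenue and stopping probability within one draw are those of a random assortment. Part (i) follows by dynamic programming. In part (ii), the seller would like to grow more selective as the buyer proves more patient, but an increasing rule can only grow less selective. We express this as one inequality per draw. A renewal identity for $(u_k)$ makes the inequalities telescope.

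The requirement that $(a_k)$ be nondecreasing cannot be dropped.

**Example 2 (Repetition without Persistence).** Make exactly two uniform draws from $\{A,B,C,D\}$, with $r_A=4$ and all other prices 1. Offering $A$ and $k$ other items earns $(4+k)(7-k)/16\le30/16$, and omitting $A$ earns at most 1.

The rule $f(S)=\min\{1,\mathbf 1[A\in S]+|S\setminus\{A\}|/2\}$ is increasing and submodular, so its increments define an IC mechanism (Ma 2023, Proposition 10). It earns 4 on the four outcomes starting with $A$, and $5/2$ on the three other outcomes containing $A$. It earns 1 on the six outcomes with two distinct cheap items, and $1/2$ on the remaining three. Its revenue is $31/16$. ∎

### 4.3 Nested Logit

**Definition 10 (Nested Logit of Any Depth).** The items are the leaves of a rooted tree and have weights $w_j>0$. The outside option has weight $w_0>0$. Each internal node $v$ other than the root has a parameter $\gamma_v\in(0,1]$. Given an assortment $S$, set $V_j(S)=w_j\mathbf 1[j\in S]$ at the leaves, and recursively set

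$$W_v(S)=\sum_{c\text{ child of }v}V_c(S),\qquad V_v(S)=W_v(S)^{\gamma_v}.$$

From the root, the buyer moves to child $c$ with probability $V_c(S)/(w_0+W_{\rm root}(S))$, and otherwise leaves. From any other internal node $v$, the buyer moves to child $c$ with probability $V_c(S)/W_v(S)$. The leaf reached is purchased.

The model considered by Ma (2023) is the two-level case.

**Theorem 3.** *Every list distribution with Nested Logit choice probabilities has monotone drift. Hence assortments are optimal among IC mechanisms for it, at all prices.*

**Proof.** Monotone drift depends only on choice probabilities, so it suffices to build one consistent distribution. Let $P_v(j\mid S)$ be the probability that a buyer at node $v$ ends at $j$, taken to be 0 if no item of $S$ lies below $v$. For every non-root node $v$, we construct a distribution $p_v$ on the leaves below $v$ that has monotone drift and choice probabilities

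$$\frac{V_v(S)}{V_v(N)}\,P_v(j\mid S).\tag{5}$$

At a leaf $j$, use the deterministic list $(j)$, for which the condition is vacuous.

At an internal node $v$, first pick one child $c$ with probability $V_c(N)/W_v(N)$ and draw once from $p_c$. This is a Markov composition. With $q=W_v(S)/W_v(N)$, it meets $S$ with probability $q$ and sells $j$ with probability $qP_v(j\mid S)$.

Now apply persistent repetition with $a_k=1-\gamma_v/k$. This sequence is nondecreasing, and $u_k\to0$ because $\sum_k\gamma_v/k$ diverges. By the binomial series, $\sum_{k\ge0}u_kz^k=(1-z)^{\gamma_v-1}$ for $0\le z<1$. So for $q>0$, the probability of selling $j$ becomes

$$\sum_{k\ge0}u_k(1-q)^k\,qP_v(j\mid S)=q^{\gamma_v}P_v(j\mid S),$$

which is (5). For $q=0$ both quantities vanish.

At the root, use the Markov composition in which every step picks child $c$ or state 0, with probabilities proportional to $V_c(N)$ and $w_0$. By (5), a step sells an item $j$ below $c$, or ends the list, with probabilities proportional to $V_c(S)P_c(j\mid S)$ and $w_0$. Otherwise the process starts afresh. This gives the probabilities of Definition 10. By Theorem 2, every stage preserves monotone drift. ∎

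For two levels, the construction is a simple urn scheme. The buyer enters a nest, draws its items with replacement, and leaves the nest after the $k$th draw with probability $\gamma_v/k$. Ma suggested that Nested Logit might be generated by a process that becomes more likely to continue as it gets longer. This is true of the draws within a nest, although the resulting list need not satisfy Definition 7.

**Proposition 3.** *No list distribution with the choice probabilities of Example 1 has history-monotone futures.*

Monotone drift is therefore strictly weaker than history-monotone futures, even if the representation may be chosen freely. It is still not necessary for assortments to be optimal among mechanisms.

**Example 3 (Optimality without Monotone Drift).** Let the list be $(BA)$ or $(CB)$ with equal probability. At prices $(r_A,r_B,r_C)=(2,1,0)$, the best assortment earns 1. The rule that equals 1 on the supersets of $\{A\}$ and of $\{B,C\}$ earns $3/2$. So monotone drift fails.

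For an IC mechanism, write $\beta=x_B(BA)$, $\beta'=x_B(CB)$ and $\kappa=x_C(CB)$. The constraints give $\beta'\le\beta\le\kappa+\beta'\le1$. Offer $\{A,B\}$, $\{A,B,C\}$, $\{A,C\}$ and $\{A\}$ with probabilities $\beta'$, $\beta-\beta'$, $\kappa+\beta'-\beta$ and $1-\kappa-\beta'$. This sells each item at least as often as the mechanism does, so assortments are optimal at all prices. ∎

## 5. Summary and Future Questions

Monotone drift characterizes when the set-function relaxation proves assortments optimal at all prices. Whenever it does, nested assortments reproduce the sales of every mechanism, and the best assortment can be found efficiently from choice probabilities. The condition covers history-monotone futures, Nested Logit of any depth, and all models built from these by Markov composition and persistent repetition.

Two questions remain. Example 3 shows that a characterization of $\mathsf{OPT}^x=\mathsf{OPT}^S$ itself must use incentive constraints that the relaxation discards. Also, our general algorithm relies on the ellipsoid method, and it would be useful to have a combinatorial one, as Proposition 2 provides in a special case.

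## Appendix A. Proofs from Section 3

**Proof of Lemma 1.** Start with $S_n=N$ and residual $z=y$. For $k=n,\dots,1$, proceed as follows. Some item of $S_k$ has $\pi_j(S_k)>0$, because every item appears with positive probability. Among such items, let $j_k$ minimize $z_j/\pi_j(S_k)$, and let $t_k$ be the minimum. Subtract $t_k\pi(S_k)$ from $z$, and set $S_{k-1}=S_k\setminus\{j_k\}$.

After this step, $z$ is nonnegative and vanishes outside $S_{k-1}$. So the final residual is zero. The ordering is admissible by construction, and $r^\sigma\cdot y=\sum_kt_k$ by Definition 4. ∎

**Proof of Lemma 2.** The first equation of Definition 4 gives the value of $r^\sigma_{j_1}$. For $k\ge2$, subtracting consecutive equations gives

$$r^\sigma_{j_k}\pi_{j_k}(S_k)=\sum_{i\in S_{k-1}}r^\sigma_i\big(\pi_i(S_{k-1})-\pi_i(S_k)\big).$$

Each difference is the probability that the buyer switches from $i$ to $j_k$ when $j_k$ is added. These probabilities are nonnegative and sum to at most $\pi_{j_k}(S_k)$. The bounds follow by induction on $k$. ∎

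**Proof of Lemma 3.** Let $D=\{r\ge0:r\cdot\pi(S)\le1\ \forall S\}$. This is a polytope, because $\pi_j(\{j\})>0$ for all $j$. For $y\ge0$, LP duality gives

$$G(y):=\max_{r\in D}r\cdot y=\min\Big\{\sum_S\mu_S:\ \sum_S\mu_S\pi(S)\ge y,\ \mu\ge0\Big\}.$$

We claim that if $y\ne0$ has support $Y$ and $r$ attains the maximum, then $r\cdot\pi(Y)=1$. Take an optimal $\mu$ and move the weight of each set $S$ to $S\cap Y$. By regularity the result is feasible, and so it is still optimal. The sets with positive weight now have union exactly $Y$. By complementary slackness, each of them has revenue 1 at prices $r$, which is optimal because $r\in D$. By hypothesis their union is optimal too, proving the claim.

Fix an admissible $\sigma$ and weights $t_1,\dots,t_n>0$. For $s>0$, the vector

$$y^k(s)=\sum_{i<k}t_i\pi(S_i)+s\,\pi(S_k)$$

has support exactly $S_k$. The function $s\mapsto G(y^k(s))$ is a maximum of finitely many affine functions, one for each vertex of $D$. By the claim, any of these that attains the maximum at some $s>0$ has slope 1. Hence $G(y^k(t_k))-G(y^k(0))=t_k$.

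Summing over $k$ shows that $G(y)=r^\sigma\cdot y$ on the cone $\{\sum_kt_k\pi(S_k):t>0\}$. This cone is open, because the vectors $\pi(S_k)$ form a basis. Take $y$ in the cone and $r\in D$ attaining $G(y)$. The linear function $y'\mapsto(r^\sigma-r)\cdot y'$ is nonnegative on the cone and vanishes at its interior point $y$. So it is identically zero, and $r^\sigma=r\in D$. ∎

## Appendix B. Proofs from Section 4

**Proof of Proposition 1.** Fix prices. Among optimal boolean rules, let $f$ take the value 1 on as many sets as possible. Let $S=\{j:f(\{j\})=1\}$, so that $f\ge f_S$.

Call $(j,H)$ a *pair* if $b(j,H)>0$ and $H+j$ is disjoint from $S$. Its adjusted price is

$$\tilde r(j,H)=r_j-\sum_{i\in S}r_i\Pr[i\text{ is chosen from }S\mid j\text{ is listed with predecessor set }H].$$

Suppose $(j,H)$ and $(j,H')$ are pairs with $H\not\subseteq H'$. Definition 7 compares every realizable ordering of $H$ followed by $j$ with every realizable ordering of $H'$ followed by $j$. Averaging gives

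$$\tilde r(j,H)\le\tilde r(j,H').\tag{6}$$

For a boolean rule $g\ge f_S$, define its *score* on a list to be $\tilde r(j,H)$ if it stops at the pair $(j,H)$, and 0 if it stops at no pair. In the latter case, $g$ and $f_S$ give the same outcome. Whether $g$ stops at $(j,H)$ depends only on $g(H)$ and $g(H+j)$, and not on the order of $H$. Hence the expected score equals $\mathsf{REV}[g]-\mathsf{REV}[S]$.

Suppose $\mathsf{REV}[f]>\mathsf{REV}[S]$. Among the pairs at which $f$ stops, let $(j,H)$ have the largest adjusted price $r^*$. Then $r^*>0$. Let $g=\max\{f,f_{\{j\}}\}$.

On any realizable list where the outcomes of $f$ and $g$ differ, $g$ stops at a pair $(j,H')$ with $f(H'+j)=0$. Since $f(H+j)=1$, we have $H\not\subseteq H'$. By (6), the score of $g$ on this list is at least $r^*$, while the score of $f$ is at most $r^*$. So $g$ is optimal too. But $g\ge f$ and $g(\{j\})>f(\{j\})$, contradicting the choice of $f$. Thus Theorem 1(c) holds. ∎

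**Proof of Proposition 2.** Let $R[\cdot]$ denote revenue under the Markov Chain alone, whose initial and transition probabilities are $\lambda_j$ and $\tau_{jj'}$. Define $F(S)=\max_{T\supseteq S}R[T]$.

Consider optimal stopping on the chain when stopping at the items of $S$ is compulsory. Its values satisfy

$$v_j=r_j\quad(j\in S),\qquad v_j=\max\Big\{r_j,\sum_{j'\in N}\tau_{jj'}v_{j'}\Big\}\quad(j\notin S).$$

Policy iteration solves this problem. Start from the stopping set $N$, and repeatedly remove the items outside $S$ whose continuation value exceeds their price. Values only increase, so no removed item returns, and at most $n+1$ linear systems are solved. The final stopping set contains $S$ and attains $\lambda\cdot v$. Hence $F(S)=\lambda\cdot v$, and $R[f]\le F(S)$ for every boolean rule $f\ge f_S$.

Let $S'$ and $T'$ attain $F(S)$ and $F(T)$. Since $f_{S'}f_{T'}\ge f_{S\cap T}$,

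$$F(S)+F(T)=R[S'\cup T']+R[f_{S'}f_{T'}]\le F(S\cup T)+F(S\cap T).$$

Therefore

$$\Phi(S)=\Big(1-\sum_j\alpha_j\Big)F(S)+\sum_{j\in S}\alpha_jr_j$$

is supermodular. It can be maximized in strongly polynomial time by minimizing the submodular function $-\Phi$ (Schrijver 2000).

For any $S$, and any $S'\supseteq S$ attaining $F(S)$, revenues under the mixture satisfy $\mathsf{REV}[S]\le\Phi(S)\le\mathsf{REV}[S']$. So if $S$ maximizes $\Phi$, then $S'$ is an optimal assortment. ∎

**Proof of Theorem 2.** Fix prices and a boolean rule $f$. We show that some assortment earns at least $\mathsf{REV}[f]$.

A repeated item never changes the set read so far, so $f$ can be run on the concatenation without deleting repeats. If earlier draws revealed the set $H$ and $f(H)=0$, then $f$ acts on the next draw as the boolean rule $f^H(X)=f(H\cup X)$.

For one draw from a distribution with monotone drift, let $R[g]$ be the revenue of a boolean rule $g$, and let $Q[g]=\sum_jy_j[g]$ be its stopping probability. By Theorem 1(b), with any leftover weight placed on the empty assortment,

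$$(R[g],Q[g])\text{ is a convex combination of the points }(R[S],Q[S]).\tag{7}$$

*Part (i).* Write $R_i,Q_i$ for these quantities under $p_i$. Consider the equations

$$v_i=\max_{S\subseteq N_i}\Big\{R_i[S]+(1-Q_i[S])\sum_{i'=1}^m\tau_{ii'}v_{i'}\Big\}\qquad\forall i=1,\dots,m.\tag{8}$$

The right side is a continuous map of $[0,\max_jr_j]^m$ into itself, so a solution exists.

Let $S_i$ attain the $i$th maximum. The revenues of the assortment $\bigcup_iS_i$ from the $m$ starting states satisfy the linear system obtained by fixing these sets in (8). That system has a unique solution because the chain is absorbing. So this assortment earns $\sum_{i\ge1}\lambda_iv_i$.

We claim that, from the start of a visit to $i$ and after any history $H$ with $f(H)=0$, the rule earns at most $v_i$ in expectation over the next $t$ visits. This is trivial for $t=0$. If it holds for $t$, the revenue over $t+1$ visits is at most

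$$R_i[f^H]+(1-Q_i[f^H])\sum_{i'=1}^m\tau_{ii'}v_{i'}.$$

By (7) and (8), this is at most $v_i$. Letting $t\to\infty$ gives $\mathsf{REV}[f]\le\sum_{i\ge1}\lambda_iv_i$.

*Part (ii).* We proceed in three steps.

**A renewal identity.** Define $c_1,c_2,\dots$ recursively by

$$u_k=\sum_{m=1}^kc_mu_{k-m}\qquad\forall k\ge1.\tag{9}$$

These numbers are nonnegative (Kaluza 1928). Indeed $c_1=a_1\ge0$, and by induction

$$c_{k+1}=a_{k+1}u_k-\sum_{m=1}^kc_mu_{k+1-m}=\sum_{m=1}^kc_m(a_{k+1}-a_{k+1-m})u_{k-m}\ge0.$$

Also $c_m\le u_m\le1$. Let $h(z)=1-\sum_{m\ge1}c_mz^m$. By (9), $h(z)\sum_{k\ge0}u_kz^k=1$ for $0\le z<1$. Hence $h>0$ on $[0,1)$ and $\sum_mc_m\le1$. So $h$ is nonnegative and concave on $[0,1]$.

**A bound for one draw.** Let $v$ be the optimal assortment revenue under the repeated distribution. An assortment with $Q[S]>0$ earns

$$\sum_{k\ge0}u_k(1-Q[S])^kR[S]=\frac{R[S]}{h(1-Q[S])}.$$

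Therefore $R[S]\le v\,h(1-Q[S])$. This also holds when $Q[S]=0$, since then $R[S]=0$. By (7) and the concavity of $h$, every boolean rule $g$ satisfies

$$R[g]\le v\Big(1-\sum_{m\ge1}c_m(1-Q[g])^m\Big).\tag{10}$$

**Telescoping over draws.** Let $X_1,X_2,\dots$ be the item sets of an infinite sequence of independent draws. Let $H_k=X_1\cup\dots\cup X_k$ and $Z_k=\Pr[f(H_k)=0]$, so that $Z_0=1$. We may assume $f(N)=1$, since otherwise $f$ earns nothing. Then $Z_k\le\Pr[H_k\ne N]$ decays geometrically, so the series below converge absolutely.

Because $f$ is increasing, every fixed $H$ with $f(H)=0$ satisfies

$$(1-Q[f^H])^m=\Pr[f(H\cup X_i)=0\ \ \forall i\le m]\ \ge\ \Pr[f(H\cup X_1\cup\dots\cup X_m)=0].\tag{11}$$

Draw $k+1$ takes place with probability $u_k$, independently of the contents of the draws. Applying (10), (11) and (9) in turn,

$$\begin{aligned}
\mathsf{REV}[f]&=\sum_{k\ge0}u_k\,\mathbb E\big[\mathbf 1[f(H_k)=0]\,R[f^{H_k}]\big]\\
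&\le v\sum_{k\ge0}u_k\Big(Z_k-\sum_{m\ge1}c_mZ_{k+m}\Big)\\
&=v\sum_{k\ge0}Z_k\Big(u_k-\sum_{m=1}^kc_mu_{k-m}\Big)\\
&=vZ_0u_0=v.
\end{aligned}$$

Thus Theorem 1(c) holds in both parts. ∎

**Proof of Proposition 3.** The first nest has $V$ equal to 1, 5 or 7 when it offers $A$ with zero, one or two of $B,C$. Definition 10 gives

$$\pi_B(N)=\pi_C(N)=\tfrac8{21},\qquad\pi_C(\{A,C,D\})=\tfrac{24}{35},$$

$$\pi_D(N)=\tfrac19,\qquad\pi_D(\{A,C,D\})=\tfrac17,\qquad\pi_D(\{A,D\})=\tfrac13.$$

The choice probabilities are symmetric in $B$ and $C$. By (1), every consistent list distribution has

$$\begin{aligned}
b(B,\emptyset)=b(C,\emptyset)&=\tfrac8{21}=\tfrac{120}{315},\\
b(C,\{B\})=b(B,\{C\})&=\tfrac{24}{35}-\tfrac8{21}=\tfrac{96}{315},\\
b(D,\{B\})=b(D,\{C\})&=\tfrac17-\tfrac19=\tfrac{10}{315},\\
b(D,\{B,C\})&=\tfrac13-\tfrac27+\tfrac19=\tfrac{50}{315}.
\end{aligned}$$

Let $\delta(\rho)$ be the probability that $D$ is chosen from $\{A,D\}$, given prefix $\rho$. Then

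$$\frac{\delta(CB)+\delta(BC)}2=\frac{50}{2\cdot96}=\frac{25}{96},\qquad\frac{\delta(B)+\delta(C)}2=\frac{10+10+50}{2\cdot120}=\frac{28}{96}.$$

Definition 7 would require both $\delta(CB)\ge\delta(B)$ and $\delta(BC)\ge\delta(C)$, which is impossible. ∎
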